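\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\O{{\mathcal{O}}}
\def\E{{\mathcal{E}}}

\begin{document}
\title[Divisible spherical classes in the K3 surface]{Rational curves and divisible spherical classes in the K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the non-primitive homology classes of the K3 surface that are represented by smoothly embedded spheres. The nonzero ones form eleven orbits, of divisibility $2,3,4,5$. We also show that Rokhlin's genus bound is attained by classes of negative square, and that the $(-86)$-sphere of Finashin and Mikhalkin is optimal among the spheres obtained by smoothing and tubing a normal crossings divisor of $(-2)$-curves.
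\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{s1}

Configurations of rational curves are the main source of smoothly embedded spheres in the $4$-manifold $X$ underlying the complex K3 surfaces. For example, if we orient a tree of $n$ $(-2)$-curves so that all intersections are negative, and we smooth its nodes, then we get a sphere of square $2-4n$. To decide which classes in $H_2(X,\Z)$ are represented by spheres is an old problem (see \cite[Problem 4.105]{Ki97}). It is the first case of the problem of computing the minimal genus $g(\alpha)$ of a smoothly embedded connected surface in a given class $\alpha$.

For $\alpha\neq 0$ with $\alpha^2\geq 0$ the answer is $g(\alpha)=\frac12\alpha^2+1$, by the work of Kronheimer and Mrowka \cite{KM93} (see \cite{La97} and \cite[Section 3]{Ha14}). The adjunction inequality says nothing about classes of negative square in $X$, and there the problem splits in two. For primitive classes, Finashin and Mikhalkin \cite{FM97} constructed spheres of every even square between $-2$ and $-86$. Stipsicz and Szab\'o \cite{SS21} extended the construction to other elliptic surfaces, and they ask whether $X$ has a sphere of square less than $-86$.

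For non-primitive classes there are two classical obstructions: the inequalities of Rokhlin \cite{Ro71} and Hsiang--Szczarba \cite{HS71}, and the congruence of Kervaire--Milnor \cite{KeM61}. Hamilton \cite{Ha13} used branched coverings to bound from below the square of a divisible class of given genus. On the side of existence, a few spheres can be read from divisible sets of curves, such as the even sets of eight or sixteen disjoint $(-2)$-curves \cite{Ni75}, or the nine cusps in \cite{Ba98}. To our knowledge, it was not known which of the unobstructed classes occur.

In this paper we solve the non-primitive half of the problem. We say that $\alpha$ has \textit{type} $(d,m)$ if $\alpha=d\beta$ with $d\geq 1$, $\beta$ primitive, and $\beta^2=-2m$. Up to sign, the classes of a given type form one orbit of the diffeomorphism group of $X$.

\begin{theorem}\label{main}
A nonzero non-primitive class $\alpha\in H_2(X,\Z)$ is represented by a smoothly embedded sphere if and only if its type $(d,m)$ is in the following table.
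\[
\begin{array}{c|l|l}
d & m & \alpha^2\\ \hline
2 & 2,\,4,\,6,\,8 & -16,\,-32,\,-48,\,-64\\
3 & 1,\,2,\,3,\,4 & -18,\,-36,\,-54,\,-72\\
4 & 1,\,2 & -32,\,-64\\
5 & 1 & -50
\end{array}
\]
In particular, for a $(-2)$-curve $C$ the class $d[C]$ is represented by a smoothly embedded sphere if and only if $|d|\leq 5$.
\end{theorem}

Thus for non-primitive classes of negative square the two classical obstructions are the only ones. In divisibility $2$ we can go beyond spheres.

\begin{theorem}\label{genus}
Let $\alpha$ be a class of type $(2,m)$ with $1\leq m\leq 16$. Then
\[
g(\alpha)=\begin{cases}
0 & \text{if } m=2,4,6,8,\\
1 & \text{if } m=1,3,5,7,9,\\
2m-19 & \text{if } 10\leq m\leq 16.
\end{cases}
\]
\end{theorem}

The last line is equality in Rokhlin's bound. Together with the results quoted above, these theorems give $g(\alpha)$ for all classes with $\alpha^2\geq -86$, except for the single type $(6,1)$. They also answer for $X$, in the range $h\geq 3$ and $e\leq 2h$, the question on nonorientable surfaces that Massey \cite{Ma69} answered for $S^4$.

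\begin{corollary}\label{nonor}
Let $h\geq 3$ and $e\leq 2h$ be integers. There is a smoothly embedded connected sum of $h$ real projective planes in $X$, null-homologous modulo $2$ and with normal Euler number $e$, if and only if
\[
e\equiv 2h \pmod 4 \qquad\text{and}\qquad e\geq -2h-76.
\]
\end{corollary}

Our surfaces are built from singular fibers and sections of elliptic K3 surfaces. Divisibility comes from the linear relations among these curves. To achieve it we must often repeat curves or include whole fibers, and a plain smoothing would then have large genus. We avoid this by cancelling singularities against singularities of opposite chirality, which usually lie on other fibers.

We do not settle the primitive half of the problem: we neither find nor rule out a sphere of square less than $-86$. We can prove that no other choice of complex structure and nodal configuration will improve the construction in \cite{FM97}, even when cycles and tubes are allowed. The moves in the next statement are defined in Section \ref{s3}.

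\begin{theorem}\label{barrier}
Let $D$ be a simple normal crossings divisor of $(-2)$-curves in a projective K3 surface, and orient its components arbitrarily. Any embedded sphere obtained from $D$ by smoothings, connected sums, and tube moves has square at least $-86$.
\end{theorem}

The number $86$ appears in the proof through Mukai's inequality $4c_2-c_1^2\geq 6$ for simple rank $2$ bundles \cite{Mu87}, applied to the sheaf of logarithmic differentials of $D$.

Section \ref{s2} contains the obstructions, and reduces the existence statements to one example for each type. In Section \ref{s3} we explain how to pass from configurations to embedded surfaces, and we prove Theorem \ref{barrier}. The examples are in Section \ref{s4}, where we finish the proofs of Theorems \ref{main} and \ref{genus}, and of Corollary \ref{nonor}.

\subsubsection*{Notation and conventions}

\begin{itemize}
\item The manifold $X$ has the complex orientation, so $b_2(X)=22$ and $\sigma(X)=-16$. Each complex K3 surface is identified with $X$ by an orientation-preserving diffeomorphism.

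\item Embeddings and immersions are smooth unless we say otherwise.

\item A $(-2)$-curve is a smooth rational curve of self-intersection $-2$. A complex curve $C$ carries its complex orientation, and $-C$ is the same surface with the opposite one. We use one letter for a surface and for its class.

\item In an elliptic fibration, $F$ is the class of a fiber and $O$ is the zero section. For Kodaira's fiber types and other standard facts we refer to \cite{BHPV04}.
\end{itemize}

\section{Divisible classes of negative square} \label{s2}

\begin{proposition}\label{orbit}
The minimal genus of a nonzero class in $H_2(X,\Z)$ depends only on its type.
\end{proposition}

\begin{proof}
The isometry group of the K3 lattice is transitive on primitive vectors of a given square \cite{Wa62}. Every isometry that preserves the orientation of maximal positive definite subspaces is induced by a diffeomorphism \cite{Bo86,Mat86}. As these subspaces have dimension $3$, for any isometry $\varphi$ one of $\pm\varphi$ has this property. Finally $g(-\alpha)=g(\alpha)$.
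\end{proof}

We now recall the obstructions. Let $Y$ be a closed simply-connected oriented smooth $4$-manifold, and let $\alpha$ be the class of an embedded connected surface of genus $g$. By \cite{Ro71,HS71} we have
\begin{align}
2g+b_2(Y)&\geq \Big|\sigma(Y)-\frac12\,\alpha^2\Big| &&\text{if $2$ divides $\alpha$,}\label{even}\\
2g+b_2(Y)&\geq \Big|\sigma(Y)-\frac{p^2-1}{2p^2}\,\alpha^2\Big| &&\text{if an odd prime $p$ divides $\alpha$.}\label{odd}
\end{align}
By \cite{KeM61}, if $\alpha$ is characteristic and $g=0$, then
\begin{equation}\label{kervaire}
\alpha^2\equiv\sigma(Y) \pmod{16}.
\end{equation}

\begin{proposition}\label{lower}
Let $\alpha\in H_2(X,\Z)$ be a class of type $(d,m)$ with $d\geq 2$.
\begin{enumerate}
\item If $d=2$, then $g(\alpha)\geq 2m-19$, and $g(\alpha)\geq 1$ when $m$ is odd.
\item If $g(\alpha)=0$, then $(d,m)$ is in the table of Theorem \ref{main}.
\end{enumerate}
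\end{proposition}

\begin{proof}
We have $\alpha^2=-2md^2$. Since $X$ is spin, $\alpha$ is characteristic exactly when $d$ is even. Part (1) is then \eqref{even} and \eqref{kervaire}.

Assume $g(\alpha)=0$. Then $m\geq 1$, because nonzero classes of nonnegative square have positive minimal genus. If $d$ is even, then \eqref{even} says $md^2\leq 38$, and \eqref{kervaire} says that $8$ divides $md^2$. This leaves $d=2$ with $m=2,4,6,8$, and $d=4$ with $m=1,2$. If $d$ is odd and $p$ is a prime factor of $d$, then \eqref{odd} says
\[
(p^2-1)\,m\,(d/p)^2\leq 38.
\]
Hence either $d=p=3$ and $m\leq 4$, or $d=p=5$ and $m=1$.
\end{proof}

\section{From rational configurations to embedded surfaces} \label{s3}

\begin{definition}
A \textit{configuration} is an immersion into $X$ of a closed oriented surface, possibly disconnected, whose only multiple points are transverse double points. We call them \textit{nodes}. The \textit{components} of the configuration are the images of the connected components of the surface, and the genus of a component is that of its source. A \textit{self-node} is a node whose two sheets belong to the same component.
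\end{definition}

Each node has a sign. Reversing the orientation of one sheet changes it, and reversing both does not. We will use three standard moves.

\begin{itemize}
\item[\textbf{(S)}] \textit{Smoothing.} Replace the two discs at a node by an annulus, compatibly with the orientations. If the node lies on two different components, then they merge into their connected sum. At a self-node the genus increases by one.

\item[\textbf{(C)}] \textit{Connected sum.} Join two different components, compatibly with the orientations, by a thin tube around an arc whose interior misses the configuration.

\item[\textbf{(T)}] \textit{Tube move.} Let $p,q$ be nodes of opposite signs, each with a chosen sheet on a component $A$. Assume that the other sheets at $p$ and $q$ belong to two different components $B$ and $B'$; we allow $B=A$. Join $p$ to $q$ by an embedded arc in $A$, which starts and ends in the chosen sheets and whose interior misses all nodes. Remove a small disc from the other sheet at $p$ and at $q$, and insert the normal circle bundle of $A$ over the arc.
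\end{itemize}

In (T) the orientations match because the signs of $p$ and $q$ are opposite. Both nodes disappear, and $B$, $B'$ merge into their connected sum. This move goes back to Norman \cite{No69}, and it is used along trees of spheres in $X$ in \cite{MM22}.

The three moves preserve the total homology class and the signs of the surviving nodes, and they create no new nodes. We will often use (T) with $B=A$ in the following form.

\begin{itemize}
\item[$(\ast)$] If $A$ meets another component $B'$ at a node $q$, and $A$ has a self-node $p$ of the opposite sign, then we can merge $A$ and $B'$ so that both $p$ and $q$ disappear, without increasing the total genus.
\end{itemize}

The next two propositions deal with the tangencies and cusps in fibers of type $III$ and $II$.

\begin{proposition}\label{tacnode}
Let $A+B$ be a fiber of type $III$. Then every neighborhood of it contains an embedded sphere in the class $A-B$.
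\end{proposition}

\begin{proof}
The $(-2)$-curves $A$ and $B$ have one common point, where they are $\{y=0\}$ and $\{y=x^2\}$ in suitable coordinates. For small $r>0$, remove the part $|x|<r$ from both curves, insert the annulus
\[
\{(x,sx^2) \colon |x|=r,\ 0\leq s\leq 1\},
\]
and round the corners. The boundary circles of an oriented annulus run in opposite directions, and so we obtain an oriented sphere in the class $A-B$.
\end{proof}

\begin{proposition}\label{cusp}
Let $G$ be a fiber of type $II$, let $C$ be a $(-2)$-curve disjoint from $G$, and let $\varepsilon=\pm1$. Then $2C+\varepsilon G$ is represented by an embedded sphere. It can be found in any neighborhood of the union of $C$, $G$, and an arc joining them.
\end{proposition}

\begin{proof}
In the total space of $\O_{\P^1}(2)$ consider the double section $y^2=x_0^3x_1$. It is homeomorphic to $S^2$, and its only singularity is an ordinary cusp. After scaling $y$, it lies in any given disc bundle. A tubular neighborhood of $C$ is this disc bundle with the opposite orientation. Hence it contains a topological sphere $C'$ in the class $2C$, which is smooth except for one point where it is the cone on a trefoil. The fiber $G$ is also a topological sphere with one such point, and the two trefoils are mirror images of each other. Since the trefoil is invertible, we may write the oriented links of $C'$ and $\varepsilon G$ as $K$ and $-K$, where $-K$ is the mirror image of $K$ with reversed orientation.

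Take small balls around the two singular points, and join them by a thickened arc that misses $C'\cup G$. We get a $4$-ball whose boundary meets $C'\cup \varepsilon G$ in the split union of $K$ and $-K$. This link bounds the annulus $K\times[-1,1]\subset D^3\times[-1,1]$. Replacing the two cones by that annulus, we join two smooth discs into an embedded sphere. The homology class is unchanged, because the modification takes place in a ball.
\end{proof}

The idea of cancelling a cuspidal fiber against its mirror image appears in \cite[Section 3]{SS21}, where the mirror cusp is supplied by a blow-up. Here it is found inside $X$.

We finish this section with the limit of the three moves for nodal divisors. Let $S$ be a projective K3 surface, and let $D=C_1+\ldots+C_n$ be a simple normal crossings divisor of $(-2)$-curves with $t$ nodes. The bundle $\E=\Omega^1_S(\log D)$ has $c_1(\E)=D$, and its Chern numbers are (see \cite[Section 3]{RU21})
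\[
c_1^2=2t-2n, \qquad c_2=24+t-2n.
\]

\begin{proposition}\label{chern}
Assume that $D$ has $c$ connected components. Choose signs $\varepsilon_i=\pm1$, and let $t_-$ be the number of nodes that lie on two curves with opposite signs. If $t_-\leq n-c$, then $\big(\sum_i\varepsilon_iC_i\big)^2\geq -86$.
\end{proposition}

\begin{proof}
Put $w=-(\sum_i\varepsilon_iC_i)^2=2n+4t_--2t$, and $\Delta=4c_2-c_1^2=96+2t-6n$. Both numbers are even. From $t_-\leq t$ and $t_-\leq n-c$ we obtain
\begin{equation}\label{w}
w\leq 4n-2c \qquad\text{and}\qquad w\leq 96-\Delta-4c.
\end{equation}

Suppose first that the intersection matrix of $D$ is negative semidefinite. If it is definite, then $n\leq 19$ and $w\leq 74$. Otherwise some connected component of $D$ supports a fiber of an elliptic fibration, and all of $D$ lies in fibers. Then $n\leq 24$ by counting Euler numbers. At most $c$ whole fibers are contained in $D$, and after deleting one curve from each of them the remaining curves are independent in $F^\perp/\Z F$, where $F^\perp$ is taken in $\mathrm{Pic}(S)$. So $n\leq 18+c$, and $w\leq\min(96-2c,72+2c)\leq 84$.

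In the remaining case some effective combination of the $C_i$ has positive square, and so $D$ is big. Assume $w\geq 88$. By \eqref{w} we have $\Delta\leq 8-4c\leq 4$. As in \cite{Mu87}, Riemann--Roch and Serre duality give
\[
2h^0(\E^\vee\otimes\E)\geq\chi(\E^\vee\otimes\E)=8-\Delta\geq 4.
\]
Thus $\E$ has a non-scalar endomorphism. Its eigenvalues are constant, so either $\E$ has a nonzero nilpotent endomorphism, or $\E$ is a sum of two line bundles. We will use the Bogomolov--Sommese theorem \cite[Corollary 6.9]{EV92}: no invertible subsheaf of $\E$ is big.

In the nilpotent case, the kernel is an invertible sheaf $L$, and $\E/L=\mathcal I_Z\otimes M$ with $Z$ finite and $L+M=D$. The endomorphism induces a nonzero map $\mathcal I_Z\otimes M\to L$. Hence $L-M$ is effective, and $2L=D+(L-M)$ is big, a contradiction.

Therefore $\E=L\oplus M$, and $(L-M)^2=-\Delta$. If $\Delta\leq 2$, then one of $\pm(L-M)$ is effective by Riemann--Roch, and we have the same contradiction. So $\Delta=4$ and $c=1$. This gives
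\[
t=3n-46,\qquad L\cdot M=n-22,\qquad L^2+M^2=2n-48,
\]
and $t\geq n-1$ gives $n\geq 23$. As $L+M$ is big and neither summand is, no positive multiple of $-L$ or of $-M$ is effective. It follows that $L^2\leq 0$ and $M^2\leq 0$. Up to exchanging $L$ and $M$, Riemann--Roch leaves two possibilities:
\begin{itemize}
\item[(a)] $n=23$, $L^2=0$, $M^2=-2$, $h^0(L)\geq 2$, and $h^0(M)\geq 1$;
\item[(b)] $n=24$, $L^2=M^2=0$, $h^0(L)\geq 2$, and $h^0(M)\geq 2$.
\end{itemize}

Let $V\subset H^0(\O_S(D))=H^0(\Omega_S^2(\log D))$ be the image of $H^0(L)\otimes H^0(M)$. We claim that $V$ does not contain the holomorphic $2$-form $\omega$ of $S$. Put $U=S\setminus D$. By the residue sequence and $q(S)=0$, the space $H^0(\E)$ is spanned by forms $d\log f$ with $f$ a unit on $U$. The wedge product of two of them has a class in $F^2H^2(U,\C)$ which is rational up to a scalar. So the classes of the elements of $V$ lie in $F^2\cap\overline{F^2}$, where $F^\bullet$ denotes the Hodge filtration. The class of $\omega$ lies in $W_2H^2(U,\C)$, which is pure of weight $2$ and so meets $F^2\cap\overline{F^2}$ trivially. Since $H^0(\Omega^2_S(\log D))$ injects into $H^2(U,\C)$ \cite{De71}, the claim follows.

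From $0\to\O_S\to\O_S(D)\to\omega_D\to0$ we have $h^0(\O_S(D))=t-n+2$. Hence $\dim V\leq t-n+1=2n-45$. In case (a) this says $\dim V\leq 1$, whereas $\dim V\geq h^0(L)\geq 2$.

In case (b) it says $\dim V\leq 3$. Take independent sections $s_1,s_2$ of $L$, and independent sections $u_1,u_2$ of $M$. The four products $s_iu_j$ are dependent, so $u_1/u_2$ is a M\"obius transform of $s_1/s_2$. Thus the two pencils have the same moving part $G$, which is nef and nonzero. Write $L=G+Z_1$ with $Z_1$ effective. If $G\cdot L>0$, then $G+\delta Z_1$ has positive square for small $\delta>0$, and $L$ is big. So $G\cdot L=0$, and in the same way $G\cdot M=0$. Then $G\cdot D=0$, which is impossible because $D$ is big.
\end{proof}

\begin{proof}[Proof of Theorem \ref{barrier}]
No move decreases the total genus, so no self-node is smoothed. Each move then merges two components, and there are exactly $n-1$ moves. Only (C) can join different connected components of the image, so at least $c-1$ moves are of this kind, and they remove no nodes. Each of the others removes at most one negative node. Hence $t_-\leq n-c$, and we apply Proposition \ref{chern}.
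\end{proof}

\begin{remark}
Equality holds for the tree in \cite{FM97}, which consists of a section and three fibers of type $IV^*$. Theorem \ref{barrier} does not cover parallel copies of curves, tangencies, or cusps, all of which are used below.
\end{remark}

\section{Spheres of divisibility $2\leq d\leq 5$} \label{s4}

By Propositions \ref{orbit} and \ref{lower}, to prove Theorem \ref{main} it is enough to construct one sphere for each type in the table. We use the elliptic K3 surfaces with the following Weierstrass equations over the $t$-line.
\[
\begin{array}{c|l|l}
 & \text{equation} & \text{singular fibers}\\ \hline
S_1 & y^2=x^3+(t^8-1)x & 8\,III\\
S_2 & y^2=x^3+(t^4-1)^3 & 4\,I_0^*\\
S_3 & y^2=x^3+t^3(t^9-1) & I_0^*+9\,II\\
S_4 & y^2+uxy+t^2u^2y=x^3,\quad u=1+27t^2 & 2\,IV^*+I_6+I_2
\end{array}
\]
For the first three, the fibers are read from the orders of vanishing of the coefficients. For $S_4$ the discriminant is $t^6u^8$ and $c_4=u^3(1+3t^2)$. So there is a fiber $IV^*$ at each zero of $u$, a fiber $I_6$ at $t=0$, and a fiber $I_2$ at $t=\infty$.

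\subsection{$d=2$} \label{d2}

Let $A_i+B_i$, $i=1,\ldots,8$, be the singular fibers of $S_1$, where $A_i$ is the component that meets $O$. By Proposition \ref{tacnode}, there are eight disjoint spheres $R_i$ with classes
\[
R_i=A_i-B_i=F-2B_i.
\]
Given $m\in\{2,4,6,8\}$, choose signs with $\varepsilon_1+\ldots+\varepsilon_m=2$. The connected sum of $\varepsilon_1R_1,\ldots,\varepsilon_mR_m$ is a sphere in the class $2\beta$, where $\beta=F-\sum_{i=1}^m\varepsilon_iB_i$. We have $\beta^2=-2m$, and $\beta$ is primitive because $\beta\cdot O=1$. This realizes the types $(2,2)$, $(2,4)$, $(2,6)$, $(2,8)$.

\subsection{$d=3$} \label{d3}

A fiber of type $I_0^*$ has the form $F=2\Theta+C_1+C_2+C_3+C_4$, where the $C_j$ are disjoint and meet $\Theta$ once. The configuration $-\Theta,C_1,\ldots,C_4$ is a tree with four negative nodes. Smoothing them gives a sphere in the class $F-3\Theta$.

In $S_2$ we obtain in this way four disjoint spheres $T_i=F-3\Theta_i$. Their connected sums represent
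\begin{align*}
T_1-T_2&=3(\Theta_2-\Theta_1),\\
T_1+T_2+T_3&=3(F-\Theta_1-\Theta_2-\Theta_3),\\
T_1+T_2-T_3-T_4&=3(\Theta_3+\Theta_4-\Theta_1-\Theta_2).
\end{align*}
The classes in parentheses have squares $-4$, $-6$, $-8$. They are primitive, since each has intersection $-1$ with a simple component of the first fiber. This realizes $(3,2)$, $(3,3)$, $(3,4)$.

For $(3,1)$ we take $S_3$, with its fiber $I_0^*$ as above. Near the cusp, a fiber of type $II$ is parametrized by $s\mapsto(s^2,s^3)$. We perturb this map to $s\mapsto(s^2,s^3-\delta\rho(s)s)$, where $\delta\neq0$ is small and $\rho$ is a cutoff function equal to $1$ near $0$. The result is an immersed sphere $G$ in the class $F$ with one positive self-node. Smooth the nodes between $-\Theta$ and $C_1,C_2,C_3$, and take the connected sum with $-G$. We get an immersed sphere with one positive self-node, which meets $C_4$ at one negative node. By $(\ast)$ we obtain an embedded sphere in the class $(F-3\Theta)-F=-3\Theta$.

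\subsection{$d=4$}

We stay in $S_3$. Let $G_1,\ldots,G_4$ be four fibers of type $II$. We apply Proposition \ref{cusp} to the pairs $(C_j,G_j)$ along disjoint arcs, each missing the other three pairs. This gives four disjoint spheres in the classes
\[
2C_1-F,\qquad 2C_2-F,\qquad 2C_3-F,\qquad 2C_4+F.
\]
Their connected sum represents $2(C_1+\ldots+C_4)-2F=-4\Theta$, which has type $(4,1)$.

For $(4,2)$ we go back to $S_1$. The section $P=\{x=y=0\}$ is disjoint from $O$. The Weierstrass model has an $A_1$ singularity at $x=y=0$ over each zero of $t^8-1$. Its exceptional curve is $B_i$, and $x$ vanishes to order one along it. Hence the divisor of the rational function $x$ is
\[
2P+B_1+\ldots+B_8-2O-4F_\infty,
\]
where $F_\infty$ is the fiber over $t=\infty$. The connected sum of the eight spheres in Subsection \ref{d2} therefore represents
\[
R_1+\ldots+R_8=8F-2(B_1+\ldots+B_8)=4(P-O).
\]
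We have $(P-O)^2=-4$, and a vector of square $-4$ in an even lattice is primitive.

\subsection{$d=5$}

In $S_4$ we use three fibers,
\[
F=3\Theta+2\sum_{i=1}^3C_i+\sum_{i=1}^3E_i=P_1+\ldots+P_6=Q_1+Q_2.
\]
Here $\Theta,C_i,E_i$ is a chain for each $i$, and the $P_j$ are numbered cyclically. Let $E_i'$ be a small smooth push-off of $E_i$. We choose it so that it meets $E_i$ at two negative nodes, meets $C_i$ once, and misses the other curves. Consider the configuration of $18$ spheres
\[
\Theta,\qquad -C_i,\ E_i,\ E_i'\ \ (i=1,2,3),\qquad -P_1,\ldots,-P_6,\qquad -Q_1,\ -Q_2.
\]
Its class is
\[
\Theta-\sum_iC_i+2\sum_iE_i-2F=-5(\Theta+C_1+C_2+C_3),
\]
and $(\Theta+C_1+C_2+C_3)^2=-2$. It has $15$ negative nodes near the fiber $IV^*$, and $8$ positive nodes on the other two fibers. We remove them in three steps.

\smallskip
\noindent\textit{Step 1.} For each $i$, smooth the nodes $C_i\cap E_i$ and $C_i\cap E'_i$. This gives an immersed sphere $L_i$ with two negative self-nodes, which meets $\Theta$ at one negative node. Smooth $\Theta\cap L_3$, and take the connected sum of the result with $-P_1$ and $-Q_1$. We call this immersed sphere $A$.

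\smallskip
\noindent\textit{Step 2.} Apply (T) along $A$ to the positive node $P_1\cap P_6$ and the negative node $\Theta\cap L_1$. This merges $-P_6$ and $L_1$ into an immersed sphere $L_1'$. Apply (T) along $A$ again, to one of the two nodes in $Q_1\cap Q_2$ and the node $\Theta\cap L_2$. This merges $-Q_2$ and $L_2$ into an immersed sphere $L_2'$. What remains is a chain of spheres
\[
L_2',\quad A,\quad -P_2,\quad -P_3,\quad -P_4,\quad -P_5,\quad L_1',
\]
where consecutive members meet at one positive node. Each of $L_2'$, $A$, $L_1'$ has two negative self-nodes, and there are no other nodes.

\smallskip
\noindent\textit{Step 3.} We use $(\ast)$ six times. Merging $L_2'$ and $A$ leaves three self-nodes on the new component, and merging it successively with $-P_2$, $-P_3$, $-P_4$ removes them. Merging $L_1'$ with $-P_5$ removes one self-node of $L'_1$. The last self-node disappears when we merge the two remaining components at $P_4\cap P_5$.

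\smallskip
The result is an embedded sphere of type $(5,1)$. This completes the proof of Theorem \ref{main}. \qed

\subsection{Surfaces of higher genus for $d=2$} \label{higher}

We now prove Theorem \ref{genus}. The lower bounds are in Proposition \ref{lower}, and the spheres are in Subsection \ref{d2}.

For $m=1,3,5,7$, take in $S_1$ the connected sum of $R_1,\ldots,R_m$ and a smooth fiber disjoint from them. It is a torus in the class $2\beta$, where $\beta=\frac{m+1}{2}F-\sum_{i=1}^mB_i$. We have $\beta^2=-2m$, and $\beta$ is primitive since $m$ is squarefree.

For $m\geq 9$ we use an elliptic K3 surface with a section $O$ whose singular fibers are two of type $I_8$ and four of type $I_2$. It appears in the classification \cite{SZ01}, and an explicit construction is given in \cite[Section 4]{RU21}. For $i=1,\ldots,6$, let $\Theta^i_0,\ldots,\Theta^i_{n_i-1}$ be the components of the $i$-th singular fiber in cyclic order, where $\Theta_0^i$ meets $O$. Put
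\[
Z_i=\sum_k(-1)^k\,\Theta_k^i.
\]
Since $n_i$ is even, all nodes of this configuration are negative. We have $Z_i^2=-4n_i$, $Z_i\cdot O=1$, and $Z_i\equiv F$ modulo $2$.

Let $0\leq j\leq 6$, and choose signs $\varepsilon_1,\ldots,\varepsilon_6$ of which exactly $j$ are negative. The class
\[
\alpha=2O+\sum_{i=1}^6\varepsilon_iZ_i
\]
is divisible by $2$. It satisfies $\alpha\cdot F=2$ and $\alpha^2=-8+4(6-2j)-96=-80-8j$. Thus it has type $(2,10+j)$.

Take a push-off $O'$ of $O$ that meets $O$ at two negative nodes and meets each singular fiber once. Smoothing one of these two nodes, we get an immersed sphere $A$ in the class $2O$ with one negative self-node. We add the six fibers to $A$ one at a time. In the $i$-th fiber put $U=\varepsilon_i\Theta^i_0$, and let $V$ be the sphere obtained by smoothing the chain formed by the other components of $\varepsilon_iZ_i$. Then $U$ meets $V$ at two negative nodes, and it meets $A$ at two nodes of sign $\varepsilon_i$.

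\begin{itemize}
\item If $\varepsilon_i=1$, then we merge $A$ with $U$ by $(\ast)$. This uses one negative self-node, and the second point of $A\cap U$ becomes a positive self-node. We use it to merge with $V$ by $(\ast)$, and the second point of $U\cap V$ becomes a negative self-node. So the number of self-nodes is unchanged, and all are negative.

\item If $\varepsilon_i=-1$, then we smooth one point of $A\cap U$ and one point of $U\cap V$. This adds two negative self-nodes.
\end{itemize}

At the end we have an immersed sphere in the class $\alpha$ with $1+2j$ self-nodes. Smoothing them gives an embedded surface of genus $1+2j=2(10+j)-19$.

It remains to treat $m=9$. Number the fibers so that the first is of type $I_2$ and the second is of type $I_8$, and let
\[
\alpha=2O+(\Theta_0^1+\Theta_1^1)+Z_2+\ldots+Z_6.
\]
This class is divisible by $2$, with $\alpha\cdot F=2$ and $\alpha^2=-8+24-88=-72$. We start with the same $A$. We merge it with $\Theta^1_0$ and then with $\Theta^1_1$ by one smoothing each, which leaves one negative and two positive self-nodes. Merging with $\Theta_0^2$ by $(\ast)$ leaves three positive self-nodes. They disappear when we merge with $-\Theta^2_1$, $\Theta^2_2$, $-\Theta^2_3$ by $(\ast)$. We attach the other four components of $Z_2$ by smoothings, and the last node of this fiber becomes a negative self-node. The remaining fibers are added as in the case $\varepsilon_i=1$. We end with an immersed sphere with one self-node, and so with a torus of type $(2,9)$. This proves Theorem \ref{genus}. \qed

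\begin{remark}
The same construction gives equality in \eqref{even} on the elliptic surface $E(n)$ for every $n\geq2$. The fibration
\[
y^2=x\big(x-(t^n+1)^2\big)\big(x-(t^n-1)^2\big)
\]
has $2n$ fibers $I_4$ and two fibers $I_{2n}$. Now $O^2=-n$, so the initial sphere $A$ has $n-1$ negative self-nodes. If $j$ of the $2n+2$ signs are negative, then $\alpha=2O+\sum_i\varepsilon_iZ_i$ has square $-44n+8-8j$, and we obtain a surface of genus $n-1+2j$. This is the minimum allowed by \eqref{even}, because $b_2=12n-2$ and $\sigma=-8n$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{nonor}]
For a surface as in the statement, Whitney's congruence gives $e\equiv 2h$ modulo $4$, and the double branched covering gives the nonorientable form of \eqref{even},
\[
h+b_2(X)\geq\big|\sigma(X)-e/2\big|
\]
(see \cite{Ro71,Ya96}). So the conditions are necessary.

By Theorem \ref{genus}, after adding a trivial handle where needed, $X$ contains a torus of square $-8m$ in a class divisible by $2$ for each $1\leq m\leq 10$. An unknotted torus does the same for $m=0$. We take the connected sum with $h-2\geq 1$ standard projective planes in $S^4$, each of normal Euler number $\pm2$. This realizes every $e\equiv 2h$ modulo $4$ with $-2h-76\leq e\leq 2h-4$. The value $e=2h$ is realized by a sum of $h$ standard projective planes in a ball.
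\end{proof}

\end{document}
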